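\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title{One-component Liouville theorems for stationary MHD:\\ the weak $L^2$ endpoint and a single Els\"asser component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We study smooth solutions of the stationary incompressible MHD system in $\R^3$ that have finite Dirichlet integral and tend to zero at infinity. For arbitrary positive viscosity and magnetic diffusivity, such a solution is trivial if $u_3,b_3\in L^{2,\infty}$. This settles the endpoint left open by Liu and Luo. It is also trivial if just one of the functions $u_3\pm b_3$ belongs to $L^{p,\infty}$ for some $p<2$, which was known only for equal diffusivities. For the Navier--Stokes equations we show that $u_3\in L^{p,\infty}$ suffices for every $p<(7+\sqrt{65})/4=3.76\ldots$; the previous range was $p<2$.
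\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stationary incompressible magnetohydrodynamic (MHD) system on $\R^3$,
\begin{equation}\label{mhd}
\begin{cases}
-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla P=0,\\
-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u=0,\\
\Div u=\Div b=0.
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the magnetic field $b$ and the total pressure $P$. The viscosity $\nu$ and the magnetic diffusivity $\eta$ are positive constants. Points are written $x=(x_h,z)\in\R^2\times\R$, and a subscript $h$ refers to the first two coordinates. All solutions are smooth and obey
\begin{equation}\label{background}
\nabla u,\nabla b\in L^2(\R^3),\qquad |u(x)|+|b(x)|\to0\quad\text{as }|x|\to\infty.
\end{equation}

A formal energy computation gives $\nu\|\nabla u\|_2^2+\eta\|\nabla b\|_2^2=0$. But \eqref{background} only places the fields in $L^6\cap L^\infty$, which is too weak to exclude a flux of energy from infinity. Whether \eqref{background} alone implies $u=b=0$ is open, even for the Navier--Stokes equations, the case $b=0$.

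For MHD, Chae and Weng \cite{ChaeWeng} proved triviality when $u\in L^3$, and Cho, Neustupa and Yang \cite{CNY} gave criteria in terms of the growth of local Lebesgue norms. For Navier--Stokes the classical sufficient condition is Galdi's $u\in L^{9/2}$ \cite[Theorem X.9.5]{Galdi}. Refinements and alternatives are due to Chae and Wolf \cite{ChaeWolf} and Seregin \cite{Seregin}, among others. Recent vorticity criteria are those of Wu \cite{Wu} and Llerena \cite{Llerena}. All of these restrict a whole vector field.

Less is known when only one component is restricted. The radial component is treated by Vergara-Hermosilla \cite{VH} and, for fractional MHD, by Ai and Vergara-Hermosilla \cite{AVH}. For a Cartesian component the closest results are due to Liu and Luo. They showed in \cite{LLNS} that $u_3\in L^{3/2,\infty}$ suffices for Navier--Stokes. In \cite{LL} they showed that a solution of \eqref{mhd}--\eqref{background} is trivial in two cases:
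\begin{itemize}
\item $u_3\in L^{p,\infty}$ and $b_3\in L^{q,\infty}$ with $p,q<2$;
\item $\nu=\eta$, and one of $u_3\pm b_3$ is in $L^{p,\infty}$ with $p<2$.
\end{itemize}
They left the exponent $2$ open in both. To our knowledge, their range $p<2$ is also the best one known for Navier--Stokes. As usual, $f\in L^{p,\infty}$ means that $|\{|f|>t\}|\le Ct^{-p}$ for all $t>0$.

\subsection{Main results}

\begin{theorem}\label{thm:mhd}
Let $\nu,\eta>0$, and let $(u,b,P)$ be a smooth solution of \eqref{mhd} satisfying \eqref{background}. Each of the following conditions implies that $u=b=0$ and that $P$ is constant.
\begin{enumerate}
\item[\rm(a)] $u_3\in L^{2,\infty}$ and $b_3\in L^{2,\infty}$.
\item[\rm(b)] One of $u_3+b_3$, $u_3-b_3$ belongs to $L^{p,\infty}$ for some $1\le p<2$.
\item[\rm(c)] $\nu=\eta$, and one of $u_3+b_3$, $u_3-b_3$ belongs to $L^{2,\infty}$.
\end{enumerate}
\end{theorem}

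Parts (a) and (c) are the two endpoints left open in \cite{LL}. Since the fields are bounded, part (b) contains both theorems of \cite{LL}: one scalar condition is enough, whatever $\nu$ and $\eta$ are.

Without a magnetic field, the exponent can be taken well beyond $2$.

\begin{theorem}\label{thm:ns}
Let $(u,0,P)$ be a smooth solution of \eqref{mhd} satisfying \eqref{background}. If
\[
u_3\in L^{p,\infty}\quad\text{for some }\ 1\le p<p_*:=\frac{7+\sqrt{65}}4=3.7655\ldots,
\]
then $u=0$ and $P$ is constant.
\end{theorem}

This includes the scale-invariant class $u_3\in L^{3,\infty}$, and even the decay $u_3=O(|x|^{-4/5})$. No smallness is assumed in either theorem. We do not claim that the exponents are optimal; see Remark~\ref{rem:open}.

\subsection{Strategy of the proof}

Put $\zeta^\pm=u\pm b$, $\alpha=(\nu+\eta)/2$ and $\gamma=(\nu-\eta)/2$. In these Els\"asser variables \eqref{mhd} reads
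\begin{equation}\label{els}
-\alpha\Delta\zeta^\pm-\gamma\Delta\zeta^\mp+(\zeta^\mp\cdot\nabla)\zeta^\pm+\nabla P=0,\qquad\Div\zeta^\pm=0.
\end{equation}
Throughout we write
\[
w=\zeta_3^+,\qquad v=\zeta_3^-.
\]

\begin{lemma}\label{lem:identities}
With $E=\partial_z(\alpha w+\gamma v)-wv$, one has
\begin{gather}
\partial_z(P-E)=\Delta_h(\alpha w+\gamma v)-\Div_h(w\zeta_h^-),\label{id1}\\
-\eta\Delta v+\zeta^+\cdot\nabla v=-\eta\Delta w+\zeta^-\cdot\nabla w.\label{id2}
\end{gather}
\end{lemma}

\begin{proof}
The third component of the equation for $\zeta^+$ is \eqref{id1}, because $\zeta^-\cdot\nabla w=\Div_h(w\zeta_h^-)+\partial_z(wv)$. Subtracting it from the third component of the equation for $\zeta^-$, and using $\alpha-\gamma=\eta$, gives \eqref{id2}.
\end{proof}

Three ideas come from \cite{LL}: to recover the pressure from an identity like \eqref{id1}, to use the Hardy-space bound for $\Delta P$, and to test the equations with truncations of $\zeta^\pm$. There they lead to $P\in L^2$. Here we allow the $L^2$ norm of $P$ to diverge logarithmically, and show that this still forces triviality. We estimate the norm by testing \eqref{id1} with the solution of a heat equation in which $z$ plays the role of time. This gives parts (a) and (c).

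In part (b) nothing is assumed about $v$, and the term $\gamma\Delta_hv$ has to be controlled through \eqref{id2}. We do this by duality. The adjoint solution satisfies an $H^2$ estimate and a Hardy-type inequality with weight $|\zeta^-|^2$, the latter coming from the momentum equation.

Theorem~\ref{thm:ns} uses the sign of the pressure, a test function increasing in $z$, and cylindrical cutoffs, as in \cite{LLNS}. The new step is a bound for the level sets of the pressure inside horizontal slabs. It makes the energy flux through wide, flat cylinders small.

\section{Preliminaries}

Integrals and norms are over $\R^3$ unless stated otherwise. The constant $C$ may depend on the solution and on the exponents, but never on cutoff or truncation parameters. We always take $L\ge4$ and write $\Lambda=\log L$. We fix a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,1/2]$ and $\theta=1$ on $[1,\infty)$.

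\subsection{Interpolation, mixed norms, and an iteration}

We use two Gagliardo--Nirenberg inequalities \cite{Nirenberg}:
\begin{align}
\|\nabla f\|_4^2&\le C\|f\|_\infty\|\Delta f\|_2&&\text{on $\R^2$ and $\R^3$, for } f\in H^2,\label{gn1}\\
\|f\|_\infty&\le C\|f\|_6^{1/3}\|\nabla f\|_4^{2/3}&&\text{on }\R^3.\label{gn2}
\end{align}
In the mixed norm $L^r_zL^s_h$ the horizontal norm is taken first. Set
\[
[m]_L=\|m\|_{L^\infty_zL^1_h}+\|m\|_2+L^{-1}\|m\|_1.
\]
The next lemma is a variant of the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}\label{lem:trace}
If $f\in L^6$ and $\nabla f\in L^2$, then
\[
\int f^2|m|\,dx\le C\Lambda\,[m]_L\|\nabla f\|_2^2.
\]
\end{lemma}

\begin{proof}
Write $f=f_0+f_1+f_2$ by restricting $\hat f$ to $|\xi|\le1/L$, to $1/L<|\xi|\le1$ and to $|\xi|>1$. The Cauchy--Schwarz and Sobolev inequalities give
\[
\|f_0\|_\infty^2\le CL^{-1}\|\nabla f\|_2^2,\qquad\|f_2\|_4^2\le C\|\nabla f\|_2^2.
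\]
Let $\tilde f_1$ be the horizontal Fourier transform of $f_1$. Since $\int_{|\xi_h|\le1}(L^{-2}+|\xi_h|^2)^{-1}d\xi_h\le C\Lambda$,
\[
\sup_{x_h}|f_1(x_h,z)|^2\le C\Lambda\int_{\R^2}(L^{-2}+|\xi_h|^2)|\tilde f_1(\xi_h,z)|^2\,d\xi_h.
\]
Integrate in $z$ and use $L^{-1}\|f_1\|_2\le\|\nabla f\|_2$ to obtain $\|f_1\|_{L^2_zL^\infty_h}^2\le C\Lambda\|\nabla f\|_2^2$. Finally, pair $f_0^2$, $f_1^2$, $f_2^2$ with $m$ in $L^1$, $L^\infty_zL^1_h$, $L^2$ respectively.
\end{proof}

We also record an elementary fact. If $K\ge1$ and $x_j\ge1$, then
\begin{equation}\label{iteration}
x_j\le Kx_{j+1}^{1/2}\ \ (j\ge0)\quad\text{and}\quad2^{-j}\log x_j\to0\qquad\Longrightarrow\qquad x_0\le K^2.
\end{equation}
Indeed, $x_0\le K^2x_j^{2^{-j}}$ for every $j$.

\subsection{The normalized pressure and its truncations}

\begin{lemma}\label{lem:pressure}
Assume \eqref{mhd} and \eqref{background}. Then $\zeta^\pm\in L^6\cap L^\infty$. After a constant is subtracted, $P\in L^3\cap L^\infty$, $P\to0$ at infinity, and $\nabla^2P\in L^1$. Moreover,
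\begin{equation}\label{Pbounds}
P\in L^1_zL^\infty_h,\qquad\int_{\{t/2<|P|<t\}}|\nabla P|^2\,dx\le Ct\quad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\zeta^\pm$ and the representation $P=\sum R_iR_j(u_iu_j-b_ib_j)\in L^3$ by Riesz transforms are standard; see \cite[Section~2]{LL}. The representation gives $\nabla P\in L^2$. The equations then give $\Delta\zeta^\pm\in L^2$, so $\nabla\zeta^\pm\in L^6$ and $\nabla P\in L^6$. Hence $P$ is bounded and tends to zero.

By the div--curl theorem \cite{CLMS}, $-\Delta P=\sum\partial_i\zeta_j^-\partial_j\zeta_i^+$ belongs to the Hardy space $\mathcal H^1$. Riesz transforms are bounded on $\mathcal H^1\subset L^1$ \cite{Stein}, so $\nabla^2P\in L^1$.

Integrating $\partial_1\partial_2P$ over a horizontal quadrant shows that $|P(x_h,z)|\le\|\partial_1\partial_2P(\cdot,z)\|_{L^1(\R^2)}$. This is the first claim in \eqref{Pbounds}. For the second, let $\tau$ be the odd Lipschitz function with $\tau'=\one_{\{t/2<|s|<t\}}$. Then $\tau(P)$ has compact support, and
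\[
\int\tau'(P)|\nabla P|^2\,dx=-\int\tau(P)\Delta P\,dx\le t\|\Delta P\|_1.\qedhere
\]
\end{proof}

From now on $P$ is normalized in this way. Define
\[
P_L=P\,\theta(L|P|)\in C_c^\infty(\R^3),\qquad N(L)=\Bigl(\int PP_L\,dx\Bigr)^{1/2}.
\]
Since $|P|\ge1/(2L)$ on the support of $P_L$,
\begin{equation}\label{Nbasic}
\|P_L\|_2\le N(L),\qquad\|P_L\|_1\le2LN(L)^2,\qquad N(L)\le CL^{1/2}.
\end{equation}
The set $\Omega_\varepsilon=\{|\zeta^+|>\varepsilon\}\cup\{|\zeta^-|>\varepsilon\}$ is bounded and has measure at most $C\varepsilon^{-6}$. Splitting it according to whether $|P|>\varepsilon^3$, we get
\begin{equation}\label{POmega}
\|P\|_{L^2(\Omega_\varepsilon)}\le N(\varepsilon^{-3})+C,\qquad0<\varepsilon\le1/2.
\end{equation}

\section{Structure lemmas}

\subsection{A parabolic test function}

\begin{proposition}\label{prop:Q}
Suppose that $w\in L^{2,\infty}$. For every $L\ge4$ there is a Schwartz function $Q$ such that
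\begin{gather}
[\Delta_hQ]_L+\bigl[\,|\nabla_hQ|^2\bigr]_L\le C,\label{Qbounds}\\
N(L)^2\le C\Lambda+C\Bigl|\gamma\int v\,\Delta_hQ\,dx\Bigr|.\label{Nmain}
\end{gather}
If in addition $\gamma=0$ or $v\in L^{2,\infty}$, then $N(L)^2\le C\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of $Q$.} Write $P_L=\beta(P)$. Then $|\beta'|\le C$ and $|\beta''(s)|\le CL\one_{\{1/(2L)<|s|<1/L\}}$. By Lemma~\ref{lem:pressure},
\[
\|\Delta_hP_L\|_1\le C\|\Delta_hP\|_1+CL\int_{\{1/(2L)<|P|<1/L\}}|\nabla P|^2\,dx\le C.
\]
Let $K=1+\|P\|_{L^1_zL^\infty_h}$ and $\delta=1/(4KL)$, and set
\[
Q(\cdot,z)=\int_0^\infty e^{-\delta s}e^{s\Delta_h}P_L(\cdot,z-s)\,ds.
\]
Then $\hat Q=\hat P_L/(i\xi_3+|\xi_h|^2+\delta)$. Thus $Q$ is a Schwartz function, $\|\partial_zQ\|_2\le N(L)$, and
\begin{equation}\label{Qeq}
\partial_zQ-\Delta_hQ+\delta Q=P_L.
\end{equation}
The heat semigroup is a contraction on $L^1(\R^2)$ and on $L^\infty(\R^2)$, so
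\[
\|Q\|_\infty\le K,\qquad\|Q\|_{L^\infty_zL^1_h}\le\|P_L\|_1,\qquad\|\Delta_hQ\|_{L^\infty_zL^1_h}+\delta\|\Delta_hQ\|_1\le C.
\]
Multiplying \eqref{Qeq} by $-\Delta_hQ$ gives $\|\Delta_hQ\|_2^2\le-\int Q\Delta_hP_L\,dx\le C$. Hence $[\Delta_hQ]_L\le C$. On each horizontal plane, integration by parts and \eqref{gn1} give
\[
\int_{\R^2}|\nabla_hQ|^2\le K\int_{\R^2}|\Delta_hQ|,\qquad\int_{\R^2}|\nabla_hQ|^4\le CK^2\int_{\R^2}|\Delta_hQ|^2.
\]
This proves \eqref{Qbounds}.

\emph{Step 2: testing the pressure identity.} Multiply \eqref{Qeq} by $P$ and integrate. By \eqref{Nbasic},
\[
\Bigl|\int P\Delta_hQ\,dx\Bigr|\le K\|\Delta_hP\|_1,\qquad\delta\Bigl|\int PQ\,dx\Bigr|\le\delta K\|P_L\|_1\le\tfrac12N(L)^2.
\]
By \eqref{id1},
\[
\int P\partial_zQ\,dx=\int E\partial_zQ\,dx-\int(\alpha w+\gamma v)\Delta_hQ\,dx-\int w\,\zeta_h^-\cdot\nabla_hQ\,dx.
\]
Here $E\in L^2$, because $w\in L^{2,\infty}\cap L^\infty\subset L^3$ and $v\in L^6$. So the first integral on the right is at most $CN(L)$ and can be absorbed. We obtain
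\begin{equation}\label{Npre}
N(L)^2\le C+C\Bigl|\int(\alpha w+\gamma v)\Delta_hQ\,dx\Bigr|+C\Bigl|\int w\,\zeta_h^-\cdot\nabla_hQ\,dx\Bigr|.
\end{equation}

\emph{Step 3: the weak $L^2$ terms.} For a bounded $f\in L^{2,\infty}$, put $f^\sharp=f\one_{\{|f|>L^{-3}\}}$ and $f^\flat=f-f^\sharp$. Integration of the distribution function gives
\[
\|f^\sharp\|_2\le C\Lambda^{1/2},\qquad\|f^\flat\|_3\le CL^{-1},\qquad\|f^\flat\|_\infty\le L^{-3}.
\]
By \eqref{Qbounds},
\begin{equation}\label{linear}
\Bigl|\int f\Delta_hQ\,dx\Bigr|\le\|f^\sharp\|_2\|\Delta_hQ\|_2+L^{-3}\|\Delta_hQ\|_1\le C\Lambda^{1/2}.
\end{equation}
Lemma~\ref{lem:trace} with $m=|\nabla_hQ|^2$ gives $\|\zeta_h^-\cdot\nabla_hQ\|_2\le C\Lambda^{1/2}$. Since also $\|\nabla_hQ\|_2\le CL^{1/2}$,
\[
\Bigl|\int w\,\zeta_h^-\cdot\nabla_hQ\,dx\Bigr|\le C\Lambda^{1/2}\|w^\sharp\|_2+\|w^\flat\|_3\|\zeta^-\|_6\|\nabla_hQ\|_2\le C\Lambda.
\]
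Insert this, and \eqref{linear} with $f=w$, into \eqref{Npre} to get \eqref{Nmain}. If $v\in L^{2,\infty}$, then \eqref{linear} applies to $v$ as well.
\end{proof}

\subsection{The adjoint problem}

We now estimate the last term of \eqref{Nmain} with no hypothesis on $v$. The use of duality and of level sets follows Stampacchia \cite{Stampacchia}.

\begin{proposition}\label{prop:adjoint}
Suppose that $w\in L^2$, and let $L$ and $Q$ be as in Proposition~\ref{prop:Q}. There is $\varphi\in H^2$ such that
\begin{gather}
\Bigl|\int v\,\Delta_hQ\,dx\Bigr|\le C\Lambda^2+\int|w|\,|\zeta^-|\,|\nabla\varphi|\,dx,\label{dual}\\
\|\nabla\varphi\|_2\le CL^{1/2},\qquad\|\nabla\varphi\|_4\le C\Lambda^2,\label{phigrad}\\
\bigl\|(|\zeta^-|-\varepsilon)_+\nabla\varphi\bigr\|_2\le C\Lambda^2\bigl(1+N(\varepsilon^{-3})\bigr)\qquad\text{for all }0<\varepsilon\le1/2.\label{hardy}
\end{gather}
\end{proposition}

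\begin{proof}
Put $g=\Delta_hQ$ and let $\mu>0$. The drift $\zeta^+$ is bounded and divergence free, so the Lax--Milgram theorem gives a solution $\varphi\in H^1$ of
\begin{equation}\label{adj}
\mu\varphi-\eta\Delta\varphi-\zeta^+\cdot\nabla\varphi=g.
\end{equation}
It is smooth and belongs to $H^2$, so $M:=\|\varphi\|_\infty<\infty$. The drift term vanishes whenever \eqref{adj} is tested with a Lipschitz function of $\varphi$ that is zero at $0$. All constants below are independent of $\mu$, which is chosen in Step~5.

\emph{Step 1: energy bounds.} Testing with $\varphi$ gives
\[
\mu\|\varphi\|_2^2+\|\nabla\varphi\|_2^2\le C\|\nabla_hQ\|_2^2\le CL.
\]
Testing with $\varphi(\varphi^2+\kappa^2)^{-1/2}$ and letting $\kappa\to0$ gives $\mu\|\varphi\|_1\le\|g\|_1$. By interpolation, for fixed $L$,
\begin{equation}\label{mu}
\|\mu\varphi\|_{6/5}\le\|\mu\varphi\|_1^{2/3}\|\mu\varphi\|_2^{1/3}\to0\qquad\text{as }\mu\to0.
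\end{equation}

\emph{Step 2: second derivatives.} For every $\varphi\in H^2$, by density,
\[
\int(\zeta^+\cdot\nabla\varphi)\Delta\varphi\,dx=-\sum_{j,k}\int\partial_k\zeta_j^+\,\partial_j\varphi\,\partial_k\varphi\,dx.
\]
Multiplying \eqref{adj} by $-\Delta\varphi$ and using \eqref{gn1}, we find
\[
\eta\|\Delta\varphi\|_2^2\le\|\nabla\zeta^+\|_2\|\nabla\varphi\|_4^2+\|g\|_2\|\Delta\varphi\|_2\le C(1+M)\|\Delta\varphi\|_2.
\]
Therefore
\begin{equation}\label{H2}
\|\Delta\varphi\|_2+\|\nabla\varphi\|_4\le C(1+M).
\end{equation}

\emph{Step 3: the maximum.} For $k\ge0$ let $f_k=(\varphi-k)_+$ and $y(k)=\int f_k|g|\,dx$. The function $y$ is Lipschitz, with $-y'(k)=\int_{\{\varphi>k\}}|g|\,dx$ almost everywhere. Testing with $f_k$ gives $\eta\|\nabla f_k\|_2^2\le y(k)$. By Cauchy--Schwarz and Lemma~\ref{lem:trace},
\[
y(k)^2\le\int_{\{\varphi>k\}}|g|\,dx\int f_k^2|g|\,dx\le C\Lambda\,y(k)\int_{\{\varphi>k\}}|g|\,dx.
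\]
Hence $y\le-C\Lambda y'$ and $y(0)\le C\Lambda\|g\|_1\le C\Lambda L$. It follows that $y(k)\le C\Lambda Le^{-k/(C\Lambda)}$, so $y(k_0)\le1$ for some $k_0\le C\Lambda^2$. Then $\|f_{k_0}\|_6\le C$, and \eqref{gn2} and \eqref{H2} give
\[
\sup\varphi\le k_0+C(1+M)^{2/3}.
\]
The same argument applies to $-\varphi$. Consequently
\begin{equation}\label{M}
M\le C\Lambda^2,
\end{equation}
and \eqref{phigrad} is proved.

\emph{Step 4: the Hardy-type inequality.} Set
\[
T=(|\zeta^-|-\varepsilon)_+\frac{\zeta^-}{|\zeta^-|},\qquad\Psi=\tfrac12|T|^2,\qquad Y=\bigl\||T|\,\nabla\varphi\bigr\|_2.
\]
The field $T$ is Lipschitz and vanishes outside $\Omega_\varepsilon$. Also $|\nabla T|\le|\nabla\zeta^-|$ and $\nabla\Psi=\sum_jT_j\nabla\zeta_j^-$.

Test the equation for $\zeta^-$ in \eqref{els} with $\varphi^2T$. Its transport term is $I=\int\varphi^2\zeta^+\cdot\nabla\Psi\,dx$. Integrating the other terms by parts, and writing $n=1+\|P\|_{L^2(\Omega_\varepsilon)}$, we get
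\[
|I|\le Cn\|\nabla(\varphi^2T)\|_2\le Cn(M^2+MY).
\]
Next test \eqref{adj} with $|T|^2\varphi$. The drift term is $-\int\Psi\,\zeta^+\cdot\nabla(\varphi^2)\,dx=I$, so
\[
\mu\int|T|^2\varphi^2\,dx+\eta Y^2+2\eta\int\varphi\nabla\Psi\cdot\nabla\varphi\,dx+I=\int|T|^2\varphi g\,dx.
\]
The third term is bounded in absolute value by $CMY$. By Lemma~\ref{lem:trace}, the right side is at most $M\int|\zeta^-|^2|g|\,dx\le CM\Lambda$. Thus
\[
Y^2\le Cn(M^2+MY)+CM\Lambda.
\]
With \eqref{M} this gives $Y\le Cn\Lambda^2$, and \eqref{hardy} follows from \eqref{POmega}.

\emph{Step 5: duality.} Test \eqref{adj} with $v\chi(x/\rho)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $\rho\to\infty$. The terms containing $\nabla\chi$ are bounded by
\[
C\|v\|_{L^6(|x|>c\rho)}\|\nabla\varphi\|_2+C\rho^{-1}\|\varphi\|_1,
\]
with some $c>0$, and this tends to zero. Hence
\[
\int vg\,dx=\mu\int v\varphi\,dx+\int\bigl(\eta\nabla v\cdot\nabla\varphi+\varphi\,\zeta^+\cdot\nabla v\bigr)\,dx.
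\]
The functions $\nabla v$, $\nabla w$, $\zeta^+\cdot\nabla v$ and $w\zeta^-$ are in $L^2$, so \eqref{id2} may be tested with $\varphi\in H^1$. Since $w\in H^1$, the result is
\[
\int vg\,dx=\mu\int v\varphi\,dx-\eta\int w\Delta\varphi\,dx-\int w\,\zeta^-\cdot\nabla\varphi\,dx.
\]
By \eqref{mu} and $v\in L^6$, we can choose $\mu$ so that the first term on the right is at most $1$ in absolute value. The second is bounded by $C\Lambda^2$, by \eqref{H2} and \eqref{M}. This proves \eqref{dual}.
\end{proof}

\subsection{Level sets of the Navier--Stokes pressure}

In this subsection $b=0$, and we put $\Pi=-P$. The head pressure $\Phi=P+\frac12|u|^2$ tends to zero at infinity and satisfies
\[
-\nu\Delta\Phi+u\cdot\nabla\Phi=-\nu|\operatorname{curl}u|^2.
\]
The maximum principle gives $\Phi\le0$, a classical observation (see \cite{GW,ChaeWolf}). Hence
\begin{equation}\label{sign}
|u|^2\le2\Pi,\qquad|\Phi|\le\Pi.
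\end{equation}
For measurable $I\subset\R$, let $V_I(t)$ be the measure of $\{x:z\in I,\ \Pi(x)>t\}$. Write $V=V_\R$.

\begin{proposition}\label{prop:levels}
Suppose that $b=0$ and $u_3\in L^p$ with $10/3<p<4$. Put
\[
q=\frac{3p-2}{p+2}\in\Bigl(\frac32,\frac53\Bigr).
\]
Then, for all $t>0$ and all $I$ of finite measure,
\begin{equation}\label{levels}
V(t)\le Ct^{-q-1},\qquad V_I(t)\le C\bigl(|I|\,t^{-q}+t^{-2}\bigr),
\end{equation}
with $C$ independent of $I$.
\end{proposition}

\begin{proof}
We may assume $t\le\|\Pi\|_\infty$. The third momentum equation is
\[
\partial_z\Pi=\Div(u_3u-\nu\nabla u_3).
\]
Let $\lambda(z)=|I\cap(-\infty,z)|$, so that $\lambda'=\one_I$ and $0\le\lambda\le|I|$. Test the equation with the compactly supported Lipschitz function $\lambda(z)t^{-1}\theta'(\Pi/t)$. The left side becomes
\[
\int\lambda\,\partial_z\bigl[\theta(\Pi/t)\bigr]\,dx=-\int_{\{z\in I\}}\theta(\Pi/t)\,dx.
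\]
With $S=\{t/2<\Pi<t\}$, it follows that
\[
V_I(t)\le\frac{C|I|}{t^2}\int_S\bigl(|u||u_3|+|\nabla u_3|\bigr)|\nabla\Pi|\,dx+\frac Ct\int_{S\cap\{z\in I\}}\bigl(u_3^2+|\partial_zu_3|\bigr)\,dx.
\]
By \eqref{sign}, $|u|\le(2t)^{1/2}$ on $S$. By \eqref{Pbounds} and H\"older's inequality,
\[
\|\nabla\Pi\|_{L^2(S)}\le Ct^{1/2},\qquad\|u_3\|_{L^2(S)}\le CV(t/2)^{1/2-1/p}.
\]
Also $u_3^2+|\partial_zu_3|\in L^2$, because $u_3\in L^p\cap L^\infty\subset L^4$. We arrive at
\begin{equation}\label{recursion}
V_I(t)\le C|I|\bigl(t^{-1}V(t/2)^{1/2-1/p}+t^{-3/2}\bigr)+Ct^{-1}V_I(t/2)^{1/2}.
\end{equation}

First take $I=\{z:\sup_{x_h}\Pi(x_h,z)>t\}$. Then $V_I(t)=V(t)$, and $|I|\le C/t$ by \eqref{Pbounds}. Put $X(t)=1+t^{q+1}V(t)$. Since
\begin{equation}\label{qrel}
(q+1)\Bigl(\frac12-\frac1p\Bigr)=q-1,
\end{equation}
inequality \eqref{recursion} gives
\[
X(t)\le1+CX(t/2)^{1/2-1/p}+Ct^{q-3/2}+Ct^{(q-1)/2}X(t/2)^{1/2}\le CX(t/2)^{1/2}.
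\]
As $\Pi\in L^3$, we have $V(t)\le Ct^{-3}$. So \eqref{iteration} applies to $x_j=X(2^{-j}t)$ and shows that $X$ is bounded. This is the first estimate in \eqref{levels}.

Now let $I$ be arbitrary. By the first estimate and \eqref{qrel}, inequality \eqref{recursion} becomes
\[
V_I(t)\le C|I|t^{-q}+Ct^{-1}V_I(t/2)^{1/2}.
\]
Put $B(t)=|I|t^{-q}+t^{-2}$. Then $t^{-1}\le B(t)^{1/2}$ and $B(t/2)\le4B(t)$. Hence $\tilde X=1+V_I/B$ satisfies $\tilde X(t)\le C\tilde X(t/2)^{1/2}$. Since $\tilde X(t)\le1+C/t$, a second application of \eqref{iteration} completes the proof.
\end{proof}

\section{A logarithmic pressure criterion}

The following proposition extends the criterion $P\in L^2$ of \cite{LL}. Instead of truncating each component at one height, we truncate the modulus gradually on a logarithmic scale.

\begin{proposition}\label{prop:criterion}
Assume \eqref{mhd} and \eqref{background}. If $N(L)\le C\log L$ for all $L\ge4$, then $u=b=0$ and $P$ is constant.
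\end{proposition}

\begin{proof}
For $0<\varepsilon<\sigma\le1/2$ define
\[
k(s)=\min\Bigl\{1,\frac{\log_+(s/\varepsilon)}{\log(\sigma/\varepsilon)}\Bigr\},\qquad T^\pm=k(|\zeta^\pm|)\,\zeta^\pm.
\]
The fields $T^\pm$ are Lipschitz with compact support, and
\[
\nabla T^\pm=k(|\zeta^\pm|)\nabla\zeta^\pm+A^\pm,\qquad|A^\pm|\le\frac{|\nabla\zeta^\pm|}{\log(\sigma/\varepsilon)}\one_{\{\varepsilon<|\zeta^\pm|<\sigma\}}.
\]
In particular $\Div T^\pm=\operatorname{tr}A^\pm$. Test \eqref{els} with $T^\pm$. The transport term is the integral of
\[
\zeta^\mp\cdot\nabla\Bigl(\int_0^{|\zeta^\pm|}sk(s)\,ds\Bigr),
\]
so it vanishes. Therefore
\[
\Bigl|\int(\alpha\nabla\zeta^\pm+\gamma\nabla\zeta^\mp):\nabla T^\pm\,dx\Bigr|\le C\frac{\|P\|_{L^2(\Omega_\varepsilon)}}{\log(\sigma/\varepsilon)}\|\nabla\zeta^\pm\|_{L^2(\{0<|\zeta^\pm|<\sigma\})}.
\]
Fix $\sigma$ and let $\varepsilon\to0$. Since $\nabla\zeta^\pm=0$ almost everywhere on $\{\zeta^\pm=0\}$, we have $\nabla T^\pm\to\nabla\zeta^\pm$ in $L^2$. By \eqref{POmega} and the hypothesis, the upper limit of the fraction is bounded independently of $\sigma$. Now let $\sigma\to0$. The last norm tends to zero, so
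\[
\int(\alpha\nabla\zeta^\pm+\gamma\nabla\zeta^\mp):\nabla\zeta^\pm\,dx=0.
\]
The sum over the two signs is $2\nu\|\nabla u\|_2^2+2\eta\|\nabla b\|_2^2=0$. By \eqref{background}, $u=b=0$, and then $\nabla P=0$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:mhd}]
Replacing $b$ by $-b$ preserves \eqref{mhd} and interchanges $\zeta^\pm$. So in (b) and (c) we may assume that the hypothesis concerns $w$.

In case (a) we have $w,v\in L^{2,\infty}$. In case (c) we have $w\in L^{2,\infty}$ and $\gamma=0$. In both cases Proposition~\ref{prop:Q} gives $N(L)^2\le C\Lambda$, and Proposition~\ref{prop:criterion} applies.

In case (b), $w\in L^{p,\infty}\cap L^\infty\subset L^2$. By \eqref{Nmain} and \eqref{dual},
\begin{equation}\label{NJ}
N(L)^2\le C\Lambda^2+CJ,\qquad J=\int|w|\,|\zeta^-|\,|\nabla\varphi|\,dx.
\end{equation}
We estimate $J$ twice, each time using $|\zeta^-|\le(|\zeta^-|-\varepsilon)_+ +\varepsilon$.

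First take $\varepsilon=L^{-1/2}$. Then \eqref{phigrad} and \eqref{hardy} give $J\le C\Lambda^2(1+N(L^{3/2}))$. Hence $X(L)=1+N(L)/\log^2L$ satisfies
\[
X(L)^2\le CX(L^{3/2}).
\]
By \eqref{Nbasic}, $X(L)\le CL^{1/2}$. Since $3/2<2$, we may apply \eqref{iteration} to $x_j=X(L^{(3/2)^j})$. This gives the preliminary bound
\begin{equation}\label{prelim}
N(L)\le C\log^2L\qquad(L\ge4).
\end{equation}

For the second estimate, let $W_1=\{|w|>1/2\}$ and $W_j=\{2^{-j}<|w|\le2^{1-j}\}$ for $j\ge2$. Then $|W_j|\le C2^{jp}$, and $|w|\le C2^{-j}$ on $W_j$. As $p<2$,
\[
\|w\|_{L^2(W_j)}\le C2^{-j(1-p/2)},\qquad\|w\|_{L^{4/3}(W_j)}\le C2^{j/2}.
\]
On $W_j$ take $\varepsilon=2^{-j}$. By \eqref{phigrad}, \eqref{hardy} and \eqref{prelim},
\begin{align*}
J&\le\sum_{j\ge1}\Bigl(\|w\|_{L^2(W_j)}\bigl\|(|\zeta^-|-2^{-j})_+\nabla\varphi\bigr\|_2+2^{-j}\|w\|_{L^{4/3}(W_j)}\|\nabla\varphi\|_4\Bigr)\\
&\le C\Lambda^2\sum_{j\ge1}\bigl(j^22^{-j(1-p/2)}+2^{-j/2}\bigr)\le C\Lambda^2.
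\end{align*}
Now \eqref{NJ} gives $N(L)\le C\log L$, and Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
Since $u$ is bounded, we may increase $p$ and assume that $u_3\in L^p$ with $10/3<p<p_*$. Let $q$ be as in Proposition~\ref{prop:levels}. We claim that there is a number $\sigma$ with
\begin{equation}\label{sigma}
\max\Bigl\{\frac4q-2,\ \ 2-\frac2q,\ \ 2p-2-\frac{2p}q\Bigr\}<\sigma<\frac3q-1.
\end{equation}
The first two numbers in the maximum are smaller than $3/q-1$ because $1<q<5/3$. For the third, the required inequality is
\[
(2p-1)(3p-2)<(2p+3)(p+2),\qquad\text{that is,}\qquad2p^2-7p-2<0.
\]
This holds because $p<p_*$. Note that $0<\sigma<1$.

For large $R$ put $H=R^\sigma$ and $D=\{|x_h|<2R,\ |z|<2H\}$. Let $t_0=R^{-2/q}$. By the first lower bound in \eqref{sigma}, $t_0^{-2}\le R^2H$. For $1\le s\le3/2$ we have $s<q$, so \eqref{levels} with $I=(-2H,2H)$ gives
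\begin{equation}\label{cylinder}
\int_D\Pi^s\,dx\le CR^2Ht_0^s+C\int_{t_0}^\infty t^{s-1}\bigl(Ht^{-q}+t^{-2}\bigr)\,dt\le CR^{2-2s/q}H.
\end{equation}

Let $\phi=\chi(|x_h|/R)\chi(z/H)$, where $\chi\in C_c^\infty(-2,2)$, $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Testing the momentum equation with $\phi u$ gives
\[
\nu\int\phi|\nabla u|^2\,dx=\frac\nu2\int|u|^2\Delta\phi\,dx+\int\Phi\,u_h\cdot\nabla_h\phi\,dx+\int\Phi\,u_3\,\partial_z\phi\,dx.
\]
Use \eqref{sign}, and then \eqref{cylinder} with $s=1$, $s=3/2$ and $s=p'=p/(p-1)<3/2$. Since $H\le R$,
\begin{align*}
\int\phi|\nabla u|^2\,dx&\le\frac C{H^2}\int_D\Pi\,dx+\frac CR\int_D\Pi^{3/2}\,dx+\frac CH\|u_3\|_p\|\Pi\|_{L^{p'}(D)}\\
&\le C\bigl(R^{2-2/q-\sigma}+R^{1-3/q+\sigma}+R^{(2p-2-2p/q-\sigma)/p}\bigr).
\end{align*}
All three exponents are negative by \eqref{sigma}. Letting $R\to\infty$ gives $\nabla u=0$. Hence $u=0$ and $P$ is constant.
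\end{proof}

\begin{remark}
The proofs leave some logarithmic room. In parts (a) and (c) of Theorem~\ref{thm:mhd}, each condition $f\in L^{2,\infty}$ can be weakened to
\[
|\{|f|>t\}|\le Ct^{-2}\log^2(1/t),\qquad0<t<1/2.
\]
Indeed, Step~3 of Proposition~\ref{prop:Q} then has $\|f^\sharp\|_2\le C\Lambda^{3/2}$ and $\|f^\flat\|_3\le CL^{-1}\Lambda^{2/3}$. This gives $N(L)^2\le C\Lambda^2$, which is enough for Proposition~\ref{prop:criterion}.
\end{remark}

\begin{remark}\label{rem:open}
Our results fall short of two natural statements. For Navier--Stokes, one would like $u_3\in L^{9/2}$ to suffice, in analogy with Galdi's theorem. Our argument stops at $p_*$, where no height $H$ makes both the horizontal and the vertical flux bound small.

For MHD, we have not reached any exponent $p>2$, nor $p=2$ in part (b) when $\nu\ne\eta$. The exponent $2$ is critical for the method. Stretch $x_h$ by $\lambda$ and $z$ by $\lambda^2$, multiply $\zeta_h^\pm$ by $\lambda^{-1}$, and multiply $\zeta_3^\pm$ and $P$ by $\lambda^{-2}$. Then $\|\nabla_h\zeta_h^\pm\|_2$, $\|\zeta_3^\pm\|_2$ and $\|P\|_2$ are all unchanged. This observation does not show that Theorem~\ref{thm:mhd} is sharp. A counterexample at any exponent would be a nontrivial solution of \eqref{mhd}--\eqref{background}, and none is known.
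\end{remark}

\end{document}
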